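\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\sB}{\mathscr B}
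\newcommand{\sC}{\mathscr C}
\newcommand{\Oh}{\widehat{\mathscr O}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\proet}{\mathrm{pro\acute et}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\av}{av}

\title{Sharp cohomological amplitude for the $p$-adic\\ Jacquet--Langlands functor without unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiao recently bounded the cohomology of unitary pro-\'etale local systems on affinoids, and the amplitude of the variants $\JL_\sB$, $\sB\in\{\Qp,\Oh,\BB_J\}$, of Scholze's functor for $\GL_n(F)$. We sharpen these results. For $\Oh$ and $\BB_J$, the bound $[0,d]$ on a $d$-dimensional affinoid holds without a global lattice. For $\Qp$ it does not, and the optimal bound is $[0,d+1]$. On Banach representations induced from a Levi subgroup of type $(n-m,m)$, with a central character if $\sB=\Qp$, we lower the bound $2(n-1)$ to the optimal value $n+m-2$. In particular $\JL^n$ kills every continuous principal series. Finally, we find the top nonzero degree for every continuous principal series. Unless one of $n-1$ explicit characters is trivial, it is the only nonzero degree.
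\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix finite extensions $F$ and $E$ of $\Qp$, a uniformizer $\pi$ of $F$, and an integer $n\ge2$. Write
\[
 C=\widehat{\overline F},\qquad G=\GL_n(F),\qquad X=\PP^{n-1}_C,
\]
and let $B\subset G$ consist of the upper triangular matrices. The Gross--Hopkins map makes the infinite-level Lubin--Tate space $\cM=\cM_n$ a $G$-torsor over $X$. A continuous Banach $E$-representation $\Pi$ of $G$ therefore descends to a pro-\'etale sheaf $\cF_\Pi$ on $X$. After Scholze \cite{Sc18}, Dospinescu--Rodr\'iguez Camargo \cite{DRC} and Xiao \cite{Xi}, we consider
\[
 \JL_\sB(\Pi)=R\Gamma_\proet(X,\cF_\Pi^\sB),\qquad
 \cF^\sB=\cF\hot_{\Qp}\sB,\qquad \sB\in\{\Qp,\Oh,\BB_J\}.
\]
Here $J\subset(0,\infty)$ is a compact interval with rational ends, and $\JL=\JL_{\Qp}$.

Xiao proves three bounds. On a $d$-dimensional affinoid, $\cF^\sB$ has cohomology in $[0,d]$ when $\cF$ is complete unitary. Every $\JL_\sB(\Pi)$ lies in $D^{[0,2(n-1)]}$. For a continuous principal series $I(\eta)=\Ind_B^G\eta$, the complex $\JL(I(\eta))$ lies in $D^{[0,n]}$ and the other two lie in $D^{[0,n-1]}$; the vanishing of $\JL^n(I(\eta))$ is left open \cite[Remarks~3.6 and~3.11]{Xi}. We take these bounds in turn.

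Call a sheaf a \emph{Banach local system} if it is complete unitary near each Berkovich point.

\begin{theorem}[Theorems~\ref{thm:local} and~\ref{thm:counter}]\label{thm:A}
Let $\cF$ be a Banach local system on an affinoid $S$ of dimension $d$ over $C$. Then
\[
 R\Gamma_\proet(S,\cF^{\Oh}),\ R\Gamma_\proet(S,\cF^{\BB_J})\in D^{[0,d]},
 \qquad R\Gamma_\proet(S,\cF)\in D^{[0,d+1]}.
\]
For every $d\ge1$ there is such a pair with $S$ smooth and $H^{d+1}_\proet(S,\cF)\ne0$.
\end{theorem}

The global bound $2(n-1)$ is the member $m=n$ of a family of optimal bounds.

\begin{theorem}[Theorem~\ref{thm:parabolic}, Proposition~\ref{prop:sharp}, Example~\ref{ex:centre}]\label{thm:B}
Let $1\le m<n$, let $P\supset B$ be the parabolic with Levi quotient $M=\GL_{n-m}(F)\times\GL_m(F)$, and let $\Sigma$ be a Banach representation of $M$. If $\sB=\Qp$, assume that the centre of $M$ acts on $\Sigma$ by a character. Then
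\[
 \JL_\sB(\Ind_P^G\Sigma)\in D^{[0,\,n+m-2]}.
\]
The degree $n+m-2$ occurs for all $n$, $m$ and $\sB$. The hypothesis on the centre cannot be dropped, already for $n=2$.
\end{theorem}

For admissible representations modulo $p$, this bound is due to Ludwig \cite{Lu} and Johansson--Ludwig \cite{JLH} when $m=1$. Yi \cite[Theorem~D]{Yi}, building on Hansen--Mann \cite{HM}, proved it for all $m$. In that setting one has the primitive comparison theorem, which fails for non-unitary representations \cite[Example~2.22]{Xi}. We assume neither admissibility nor unitarity.

Taking $m=1$ gives $\JL^n(I(\eta))=0$ for all $\eta$. Much more can be said in this case. Write $\eta=(\eta_1,\dots,\eta_n)$ and put
\[
 \psi_i=\eta_i^{\,n-i}(\eta_{i+1}\cdots\eta_n)^{-1}\qquad(1\le i\le n-1),
\]
\[
 b=\#\{i:|\psi_i(\pi)|\le1\},\qquad e=\#\{i:\psi_i=1\},\qquad
 \epsilon=\begin{cases}1&\text{if }|(\eta_1\cdots\eta_n)(\pi)|>|\eta_n(\pi)|^n,\\0&\text{otherwise.}\end{cases}
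\]

\begin{theorem}[Theorem~\ref{thm:PS}]\label{thm:C}
For every continuous character $\eta\colon B\to E^\times$ we have $1\le b+\epsilon\le n-1$ and
\[
 \JL_{\Oh}(I(\eta)),\ \JL_{\BB_J}(I(\eta))\in D^{[b-e,\,b]},\qquad
 \JL(I(\eta))\in D^{[b-e+\epsilon,\,b+\epsilon]}.
\]
In each case the cohomology at the upper end is nonzero. In particular, if no $\psi_i$ is trivial, each of the three complexes has exactly one nonzero cohomology group.
\end{theorem}

This resembles the Borel--Weil--Bott theorem. As the absolute values of the $\eta_i(\pi)$ vary, $\JL(I(\eta))$ moves through all the degrees $1,\dots,n-1$.

Two points remain open. The sheaf with $H^{d+1}\ne0$ in Theorem~\ref{thm:A} has infinite rank, and we do not know whether one of finite rank exists. When $e>0$, Theorem~\ref{thm:C} bounds the lowest nonzero degree but does not determine it.

Our substitute for primitive comparison is a second Frobenius. Hansen's description \cite[Appendix~A]{JLH} presents $\cM/P$ as a twisted product of $\PP^{m-1}_C$ and a perfectoid space defined over a finite field. The Frobenius of the latter factor is induced by central elements. The cohomology of $\cM/P$ is then computed from two Fargues--Fontaine curves, which carry line bundles of opposite degrees. The bundle of nonnegative degree contributes no $H^1$, and this saves one degree.

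The use of partial Frobenii goes back to Drinfeld's lemma; see \cite{CKZ} for perfectoid spaces. The recursion on $n$ in Section~\ref{sec:PS} is a rational analogue of the partial K\"unneth formula of \cite[\S5]{HM}. We also use Yi's perfectoidness theorems.

\paragraph{Outline of paper}
Section~\ref{sec:local} proves Theorem~\ref{thm:A}. Section~\ref{sec:parabolic} proves the bound in Theorem~\ref{thm:B}. Section~\ref{sec:PS} proves Theorem~\ref{thm:C} and the sharpness assertions of Theorem~\ref{thm:B}.

The complexes in the three theorems are represented by complexes of Banach spaces, formed from finite covers and continuous cochains. By the open mapping theorem, their cohomology vanishes as a solid module exactly when it vanishes as a group. We do not distinguish the two.

\section{Cohomological amplitude for Banach local systems on affinoids}\label{sec:local}

In this section $C$ may be any complete algebraically closed extension of $\Qp$, and $S$ is a $C$-affinoid of dimension $d$. A sheaf $\cF$ on $S_\proet$ is \emph{complete unitary} if $\cF=\cF^+[1/p]$ for a derived $p$-complete subsheaf $\cF^+$ whose reductions modulo $p^s$ are filtered colimits of finite \'etale local systems \cite[Definition~1.1]{Xi}. We use the following results for such $\cF$.
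\begin{enumerate}[label=(X\arabic*)]
\item $R\Gamma_\proet(S,\cF^\sB)\in D^{[0,d]}$ for all three $\sB$ \cite[Theorem~1.18]{Xi}.
\item Let $\sB\ne\Qp$ and let $W\to S$ be affinoid perfectoid. Then $\cF^\sB(W)$ is a Banach space, and $R\Gamma_\proet(W\times\Omega,\cF^\sB)=\sC(\Omega,\cF^\sB(W))[0]$ for every profinite set $\Omega$ \cite[Lemma~1.15]{Xi}. Here $\sC$ denotes continuous maps.
\item If $S$ is connected, its universal pro-finite-\'etale cover $\widetilde S$ is affinoid perfectoid. Continuous Banach representations of $\pi_1(S)$ have no cohomology above degree $d$ \cite[Proposition~1.4 and Lemma~1.16]{Xi}.
\end{enumerate}

\begin{definition}
A sheaf $\cF$ on $S_\proet$ is a \emph{Banach local system} if every point of the Berkovich space of $S$ has an affinoid neighbourhood on which $\cF$ is complete unitary.
\end{definition}

The $\Qp$-local systems of de Jong \cite[\S4]{dJ} are examples. So is the pullback of $\cF_\Pi$ along any map $S\to X$.

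\subsection{Acyclicity and the local bound}

\begin{proposition}\label{prop:acyclic}
Statement \textup{(X2)} holds for every Banach local system.
\end{proposition}

\begin{proof}
Put $\cV=\cF^\sB$ and $W=\Spa(R,R^+)$. A rational subset $U\subset W$ has a finite rational cover on which (X2) applies, so $\cV(U)$ is a Banach $\sB(U)$-module. Call $U$ \emph{good} if $\cV$ is acyclic on every rational subset of $U$. It suffices to show that $W$ is good. Indeed, the assertion with parameters then follows by applying the exact functor $\sC(\Omega,-)$ to a finite \v Cech complex.

\emph{Step 1.} Let $f\in R^\flat$, and let $a,b\in C^\flat$ satisfy $0<|a|<|b|$. Write $U_{\le b}$, $U_{\ge a}$, $U_{[a,b]}$, $U_{=b}$ and so on for the subsets of $U$ defined by these conditions on $|f|$. We claim that $U$ is good if $U_{\le b}$ and $U_{\ge a}$ are.

The hypothesis passes to rational subsets. By Mayer--Vietoris it is therefore enough to show that
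\begin{equation}\label{eq:MV}
 \cV(U_{\le b})\oplus\cV(U_{\ge a})\longrightarrow\cV(U_{[a,b]})
\end{equation}
is surjective. Since $U_{\ge a}$ is good, the map $\cV(U_{[a,b]})\oplus\cV(U_{\ge b})\to\cV(U_{=b})$ is surjective, hence open. Given $y\in\cV(U_{[a,b]})$, choose a preimage $(y',w)$ of $y|_{U_{=b}}$ with controlled norm, and glue $y-y'$ to $w$. This gives
\[
 y=y'+y_2,\qquad y_2\in\cV(U_{\ge a}),\qquad
 \|y'\|\le c_0\|y|_{U_{=b}}\|,\qquad \|y_2\|\le c_0\|y\|,
\]
with $c_0$ independent of $y$. The same holds with $U_{\le b}$ and $U_{=a}$ in place of $U_{\ge a}$ and $U_{=b}$.

Let $\langle g\rangle$ mean $g^\sharp$ if $\sB=\Oh$, and $[g]$ if $\sB=\BB_J$. Then $\langle b/f\rangle$ is power-bounded on $U_{=b}$, and $\langle f/a\rangle$ is power-bounded on $U_{=a}$. So for $x\in\cV(U_{[a,b]})$ and $k\ge1$ we can write
\[
 \langle b/f\rangle^kx=x'+y_2,\qquad \langle f/a\rangle^kx'=x''+y_1,\qquad \|x''\|\le c_1\|x\|,
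\]
where $c_1$ is independent of $x$ and $k$. For fixed $k$, the sections $y_1\in\cV(U_{\le b})$ and $y_2\in\cV(U_{\ge a})$ have norm $O(\|x\|)$. Now
\[
 x=\langle a/b\rangle^kx''+\langle a/b\rangle^ky_1+\langle f/b\rangle^ky_2 .
\]
As $\langle a/b\rangle$ is topologically nilpotent, we can fix $k$ so that the first term always has norm at most $\|x\|/2$. Successive approximation shows that \eqref{eq:MV} is surjective.

\emph{Step 2.} Suppose that $W$ is not good. By Zorn's lemma, choose a maximal family $\mathfrak F\ni W$ of rational subsets which is closed under finite intersections and has no good member. For each triple $(f,a,b)$, one of $W_{\le b}$ and $W_{\ge a}$ lies in $\mathfrak F$. Otherwise, by maximality, some $U\in\mathfrak F$ would have both $U_{\le b}$ and $U_{\ge a}$ good, contrary to Step~1.

Two distinct Berkovich points of $W$ give different values to some $|f|$. Hence the Berkovich spectra of the members of $\mathfrak F$ have at most one common point. By compactness, some member maps into the interior of an affinoid on which $\cF$ is complete unitary. This member is good by (X2), a contradiction.
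\end{proof}

\begin{theorem}\label{thm:local}
Let $\cF$ be a Banach local system on $S$. Then $R\Gamma_\proet(S,\cF^\sB)$ lies in $D^{[0,d]}$ for $\sB\in\{\Oh,\BB_J\}$, and in $D^{[0,d+1]}$ for $\sB=\Qp$.
\end{theorem}

\begin{proof}
We may assume that $S$ is connected. For $\sB\neq\Qp$, apply Proposition~\ref{prop:acyclic} to the \v Cech nerve of $\widetilde S\to S$. It identifies the complex with the continuous cochains of $\pi_1(S)$ in the Banach representation $\cF^\sB(\widetilde S)$, so (X3) gives the bound. For $\sB=\Qp$, tensor the exact sequence $0\to\Qp\to\BB_{[1,p]}\xrightarrow{\varphi-1}\BB_{[1,1]}\to0$ with $\cF$.
\end{proof}

\subsection{The extra degree}

We start from the rank-one local system with monodromy $p$ on a Tate curve, which is discussed in \cite[\S1.1]{LNRZ}. We remove a disc, and show that vanishing in degree $2$ cannot be uniform along a tower of finite \'etale covers.

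Fix $a\in C$ with $|p|<|a|<1$, and compatible roots $a_k=a^{1/p^k}$. Put
\[
 A_k=\{|a_k|^3\le|x|\le|a_k|^{-3},\ |x-1|\ge|a_k|\},\qquad
 A'_k=\{|a_k|^3\le|x|\le|a_k|\}.
\]
The maps $\iota_1(x)=x$ and $\iota_2(x)=a_k^{-4}x$ identify $A'_k$ with the two ends of $A_k$. Set
\[
 \partial=\iota_1^*-p\,\iota_2^*\colon H^1(A_k,\Zp(1))\longrightarrow H^1(A'_k,\Zp(1)),
\]
and let $g_k$ be the Kummer class of the unit $x-a_k^{-2}$ on $A'_k$.

\begin{lemma}\label{lem:ultra}
For each $l\ge0$, the class $p^lg_k$ lies in the image of $\partial$ for only finitely many $k$.
\end{lemma}

\begin{proof}
Suppose that there are infinitely many such $k$, and fix a nonprincipal ultrafilter on them. The Picard group of $A_k$ is trivial. Kummer theory modulo $p^{l+1}$ thus gives units $u_k$ on $A_k$ and $w_k$ on $A'_k$ with
\begin{equation}\label{eq:kummer}
 (x-a_k^{-2})^{p^l}=u_k(x)\,u_k(a_k^{-4}x)^{-p}\,w_k(x)^{p^{l+1}}\qquad\text{on }A'_k.
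\end{equation}
Every unit on $A_k$ has the form $c\,x^i(x-1)^j(1+h)$ with $c\in C^\times$ and $\|h\|<1$. After changing $u_k$ by a $p^{l+1}$-th power, we may take $c=1$ and $0\le i,j<p^{l+1}$. Then $\|u_k^{\pm1}\|^{p^k}$ is bounded in $k$. By \eqref{eq:kummer}, so is $\|w_k^{\pm1}\|^{p^k}$.

Consider the ring of sequences $(c_k)$ in $C$ with $|c_k|^{p^k}$ bounded, with the seminorm $\lim|c_k|^{p^k}$ taken along the ultrafilter. Its separated quotient $\mathbf K$ is a complete algebraically closed field. It has characteristic $p$, because $|p|^{p^k}\to0$. The element $\mathbf a=(a_k)$ has absolute value $|a|$. Over $\mathbf K$ put
\[
 \mathbf A=\{|a|^3<|x|<|a|^{-3},\ |x-1|>|a|\},\qquad \mathbf A'=\{|a|^3<|x|<|a|\}.
\]

By the Mittag-Leffler decomposition, a function $f_k$ on $A_k$ is a sum of three power series, in $a_k^3x$, $a_k^3/x$ and $a_k/(x-1)$, with coefficients bounded by $\|f_k\|$. If $\|f_k\|^{p^k}$ is bounded, the sequences of coefficients define an analytic function on $\mathbf A$. Its value at a point $(x_k)$ is $(f_k(x_k))$. The same applies to $\mathbf A'$. We obtain units $u$ on $\mathbf A$ and $w$ on $\mathbf A'$ with
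\[
 (x-\mathbf a^{-2})^{p^l}=u(x)\,u(\mathbf a^{-4}x)^{-p}\,w(x)^{p^{l+1}} .
\]

If $l\ge1$, then $du=0$ on $\mathbf A'$, and hence on the connected smooth curve $\mathbf A$. So $u$ is a $p$-th power, and taking $p$-th roots replaces $l$ by $l-1$. If $l=0$, then $(x-\mathbf a^{-2})\,du=u\,dx$ on $\mathbf A'$, and hence on $\mathbf A$. The unit $u$ then vanishes at $\mathbf a^{-2}\in\mathbf A$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:counter}
For every $d\ge1$ there is a Banach local system $\cF$ on a smooth affinoid $S$ of dimension $d$ with $H^{d+1}_\proet(S,\cF)\ne0$.
\end{theorem}

\begin{proof}
Gluing the two ends of $A_k$ gives the complement $S_k$ of an open disc in the Tate curve $\mathbb G_m/a_k^{4\ZZ}$. It is connected, quasi-compact and not proper, hence affinoid \cite{FM}. Since $|p|<|a|$, the preimage of $A_0$ under $x\mapsto x^{p^k}$ is $A_k$. So this map induces a finite \'etale cover $f_k\colon S_k\to S_0$. Put
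\[
 \cG^+=\varprojlim_s\bigoplus_{k\ge0}f_{k*}\mu_{p^s},\qquad \cG=\cG^+[1/p].
\]
This is a complete unitary sheaf on $S_0$. Define $\cF$ by pulling $\cG$ back to $A_0$ and multiplying the gluing isomorphism between the two ends by $p$. Then $\cF$ is isomorphic to $\cG$ near every Berkovich point. Mayer--Vietoris gives an exact sequence
\[
 H^1(A_0,\cG^+)[1/p]\xrightarrow{\ \partial\ }H^1(A'_0,\cG^+)[1/p]\longrightarrow H^2(S_0,\cF).
\]

By Lemma~\ref{lem:ultra}, choose $k_1<k_2<\cdots$ with $p^{2l}g_{k_l}\notin\operatorname{im}\partial$. Adding continuous cocycles of $\pi_1(A_0')$ defines a class $g=\sum_lp^lg_{k_l}\in H^1(A'_0,\cG^+)$. Suppose that $p^tg\in\partial H^1(A_0,\cG^+)$ for some $t\ge1$. Projecting to the summand $k_t$ shows that $p^{2t}g_{k_t}\in\operatorname{im}\partial$, a contradiction. Hence $H^2(S_0,\cF)\ne0$.

To raise the dimension, let $\mathbb T=\{|y|=1\}$. For any pair $(S,\cF)$, cup product with the Kummer class of $y$ maps $H^i(S,\cF)$ to $H^{i+1}(S\times\mathbb T,\cF(1))$. Follow it by the Mayer--Vietoris boundary map to $H^{i+2}(S\times\PP^1,\cF(1))$. The composite is cup product with $\pm c_1(\cO(1))$. This is injective by the projective bundle formula, which can be checked locally on $S$ and modulo $p$. Thus $S_0\times\mathbb T^{d-1}$ is an example in dimension $d$.
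\end{proof}

\section{Cohomological amplitude of Jacquet--Langlands on parabolic inductions}\label{sec:parabolic}

Let $q$ be the order of the residue field of $F$. Choose a multiple $N$ of $n!$ and put
\[
 Q=q^N,\qquad \kappa=\mathbb F_Q\subset C^\flat,\qquad E_0=\mathrm W(\kappa)[1/p].
\]
Let $\phi$ denote the $Q$-power Frobenius. A finite extension of $E$ does not affect vanishing. Enlarging $N$ and $E$, we may thus assume that the residue field of $E$ has $Q$ elements. Let $\varpi$ be a uniformizer of $E$.

For $\sB\ne\Qp$, the sheaf $\sB\otimes_{\Qp}E$ is the product, over the embeddings $E_0\to E$, of the sheaves $\sB_E=\sB\otimes_{E_0}E$. We fix an arbitrary embedding and treat the corresponding factor $\JL_{\sB_E}$. From now on, unlabelled tensor products are over $E$ and products of spaces are over $\kappa$. On diamonds we use $v$-cohomology. It agrees with pro-\'etale cohomology for our sheaves, since the period sheaves are acyclic on affinoid perfectoids in both topologies; compare \cite[Lemma~2.18]{Xi}.

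Completed tensor products and continuous cochains preserve short exact sequences of Fr\'echet spaces over $E$; see \cite[Appendix~A]{Bo}. By the open mapping theorem they preserve continuous quasi-isomorphisms of Fr\'echet complexes. Such quasi-isomorphisms induce homeomorphisms on cohomology.

\subsection{Period rings and Frobenius}

Let $W=\Spa(R,R^+)$ be affinoid perfectoid over $\kappa$. Choose a pseudo-uniformizer $u$, and give $R$ the spectral norm with $|u|=|u^{-1}|^{-1}=1/p$. Let $Y_W$ be the space whose quotient by $\phi$ is the Fargues--Fontaine curve of $W$ and $E$. The ring $\cR(W)=\cO(Y_W)$ is the Fr\'echet completion of $\mathrm W_{\cO_E}(R^+)[1/p[u]]$ for the norms
\[
 \Bigl|\sum_k[x_k]\varpi^k\Bigr|_s=\max_k|x_k|^s|\varpi|^k\qquad(s>0).
\]
They satisfy $|\phi x|_s=|x|_{Qs}$, and $\log|x|_s$ is convex in $s$. When $W$ lies over $C$ and $u\in C^\flat$, the completion for the norms with $s\in J$ is $\BB_{J,E}(W)$.

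\begin{lemma}\label{lem:kunneth}
Let $W_1,\dots,W_k$ be affinoid perfectoid over $\kappa$, let $U$ be affinoid perfectoid over $C$, and let $V$ be a Banach space. For $\sB\ne\Qp$ there is a functorial isomorphism
\[
 R\Gamma(W_1\times\dots\times W_k\times U,\,V\hot\sB_E)\simeq
 \bigl(V\hot\cR(W_1)\hot\cdots\hot\cR(W_k)\hot\sB_E(U)\bigr)[0].
\]
\end{lemma}

\begin{proof}
Let $u_i$ and $\rho$ be pseudo-uniformizers of $W_i$ and $C^\flat$. The product is the locus $u_1\cdots u_k\rho\ne0$ in the adic spectrum of the completed tensor product over $\kappa$ of the rings $\cO^+(W_i)$ and $\cO^{\flat+}(U)$. It is exhausted by the affinoid perfectoids $\{|\rho|^l\le|u_i|\le|\rho|^{1/l}\}$, and the sheaf is acyclic on each of them.

Witt vectors of perfect rings commute with completed tensor products. So the space $Y$ of the product is $Y_{W_1}\times_E\dots\times_EY_{W_k}\times_EY_U$. Over the part of $Y_U$ which defines $\sB_E(U)$, the function $|[\rho]|$ lies between two fixed powers of $|p|$. There our exhaustion is cofinal with the one by the sets $\{|p|^l\le|[u_i]|\le|p|^{1/l}\}$. The rings of functions of these sets are completed tensor products of Banach algebras, and the restriction maps have dense image. The topological Mittag-Leffler lemma concludes the proof.
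\end{proof}

Profinite parameters can be absorbed into $U$. Hence, if such a product is a torsor under one of the $p$-adic Lie groups below, the cohomology of the base is computed by continuous cochains $\sC^\bullet$ in this Fr\'echet space.

Put $J_0=[1,Q^2]$ and $J_1=[1,Q]$. For $\beta\in E^\times$ define a complex of sheaves in degrees $0$ and $1$:
\[
 \EE(\beta)=\bigl[\BB_{J_0,E}\xrightarrow{\ \beta^{-1}\phi-1\ }\BB_{J_1,E}\bigr].
\]

\begin{lemma}\label{lem:line}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $|\beta|=1$, then $\EE(\beta)$ is a resolution of the constant sheaf $E$.
\item If $|\beta|<1$, its differential is surjective on every affinoid perfectoid over $C$.
\item The complex $\EE(\beta)(C)$ is continuously homotopy equivalent to a nonzero Banach space. This space sits in degree $0$ if $|\beta|\le1$, and in degree $1$ if $|\beta|>1$.
\end{enumerate}
\end{lemma}

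\begin{proof}
On an affinoid perfectoid over $C$, the complex computes the cohomology of the line bundle $\cO(v_E(\beta))$ on the Fargues--Fontaine curve. Thus (1), (2) and the location of the nonzero cohomology in (3) are standard \cite[Proposition~II.2.5]{FS}. Closed subspaces of $E$-Banach spaces are complemented. So it remains to show that the image is closed when $|\beta|>1$.

Let $\|x\|=\max(|x|_1,|x|_{Q^2})=1$, and suppose that $\|\phi x-\beta x\|<|\beta|^{-1}$. The norm at $s=1$ gives $|x|_1\le|\beta|^{-1}$, so $|x|_{Q^2}=1$. The norm at $s=Q$ then gives $|x|_Q=|\beta|^{-1}$. Returning to $s=1$, we find $|x|_1=|\beta|^{-2}$. These three values contradict the convexity of $\log|x|_s$. Hence the differential is bounded below.
\end{proof}

The next lemma combines Tate's almost \'etale descent with the usual proof that bundles of positive slope have no $H^1$, as in \cite[\S6.2]{KL}.

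\begin{lemma}\label{lem:average}
Let $W'=\Spa(R',R'^+)\to W$ be a torsor of affinoid perfectoids over $\kappa$ under a compact $p$-adic Lie group $H$. Let $u$ be a pseudo-uniformizer of $W$. For a Fr\'echet representation $V$ of $H$, put $\DD(V)=(V\hot\cR(W'))^H$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a measure $\mu$ on $H$ with values in $[u]^{-1}\mathrm W(R'^\circ)$, of total mass $1$, such that $\mu(hA)=h\mu(A)$. Hence $\av(x)=\int_Hhx\,d\mu(h)$ is a continuous projector onto $\DD(V)$.
\item $H^i(H,V\hot\cR(W'))=0$ for $i>0$. In particular $\DD$ is exact.
\item If $|\beta|>1$, then $\beta\phi-1$ is surjective on $\DD(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H=H_0\supset H_1\supset\cdots$ be a basis of open normal subgroups, and put $R_i=R'^{H_i}$. The finite \'etale extension $R_{i+1}/R_i$ has an element $a$ of trace $1$. Every $a^{1/p^k}$ also has trace $1$, so the trace $R_{i+1}^{\circ\circ}\to R_i^{\circ\circ}$ is surjective. By $p$-adic completeness, so is the trace $\mathrm W(R_{i+1}^{\circ\circ})\to\mathrm W(R_i^{\circ\circ})$. Choose a trace-compatible sequence $a_i\in\mathrm W(R_i^{\circ\circ})$ with $a_0=[u]$, and set $\mu(hH_i)=[u]^{-1}ha_i$.

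(2) On homogeneous cochains, $c\mapsto\int c(h,-)\,d\mu(h)$ is a contracting homotopy in positive degrees.

(3) Split $f=\sum[x_k]\varpi^k$ as $f^++f^-$, where $f^+$ collects the terms with $|x_k|\le p^{-2}$. Then $|f^\pm|_s\le|f|_s$ for all $s$, and
\[
 |f^+|_s\le p^{2-2s}|f|_1\quad(s\ge1),\qquad |f^-|_s\le p^2|f|_1\quad(s\le1).
\]
Any $y\in\DD(V)$ is a convergent sum of tensors $v\otimes f$ with such $f$. Splitting each term gives $y=y^++y^-$, and so $y=\av(y^+)+\av(y^-)$.

For each $H$-invariant seminorm on $V$ we have $|\av(x)|_s\le p^s|x|_s$. Hence $|\av(y^+)|_s=O(p^{-s})$ as $s\to\infty$, and $|\av(y^-)|_s=O(1)$ as $s\to0$. The series
\[
 -\sum_{k\ge0}(\beta\phi)^k\av(y^+)+\sum_{k\ge1}(\beta\phi)^{-k}\av(y^-)
\]
therefore converges in $\DD(V)$, and its sum is a preimage of $y$.
\end{proof}

\subsection{The parabolic quotient}

Vector bundles now live on the Fargues--Fontaine curve for $F$. For $j\le n$, the bundle $\cO(1/j)$ and its division algebra of endomorphisms $D_j$ are defined over $\kappa$. Fix isomorphisms $\det\cO(1/j)\simeq\cO(1)$ over $\kappa$. The space $\cM_j$ classifies injections $\cO^j\to\cO(1/j)$ whose cokernel is a line bundle on the given untilt \cite{SW}. The group $\GL_j(F)$ acts on it by precomposition.

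Let $P$ and $M$ be as in Theorem~\ref{thm:B}, let $\mathsf U$ be the unipotent radical of $P$, and put $r=n-m$. Let $Z=Z_{n,m}$ be the sheaf over $\kappa$ of fibrewise nonzero maps $s\colon\cO(1/n)\to\cO(1/m)$. By stability, such an $s$ is surjective and its kernel is fibrewise trivial. Trivializing the kernel gives a $\GL_r(F)$-torsor $Z^\infty\to Z$, which classifies exact sequences
\[
 0\longrightarrow\cO^r\xrightarrow{\ i\ }\cO(1/n)\xrightarrow{\ s\ }\cO(1/m)\longrightarrow0 .
\]
The bundle $\mathcal Hom(\cO(1/n),\cO(1/m))$ is semistable of rank $nm$ and degree $r$. So $Z$ is the punctured universal cover of an $r$-dimensional formal $\cO_F$-module \cite[Proposition~II.2.5]{FS}:
\[
 Z\simeq\Spd\kappa[[x_1^{1/p^\infty},\dots,x_r^{1/p^\infty}]]\setminus\{0\}.
\]

\begin{proposition}\label{prop:geometry}
Put $z=\pi^{N/m-N/n}\in D_m^\times$, and let $\zeta=(\pi^{-N/n},z)$, an element of the centre of $M$.
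\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is an $M$-equivariant isomorphism $\cM/\mathsf U\simeq(Z^\infty\times\cM_m)/D_m^\times$. Hence $\cM/P\simeq(Z\times\PP^{m-1}_C)/D_m^\times$.
\item On $Z^\infty\times\cM_m$ we have $z\cdot x=(\phi\times1)(x)\cdot\zeta$. In particular $z$ acts on $Z$ as $\phi$.
\item For an open subgroup $H\subset\cO_{D_m}^\times$, the quotient $Z/H$ is a perfectoid space. Its underlying space is spectral, of dimension at most $r-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is Hansen's description \cite[Theorem~A.1.1]{JLH}; see also \cite[\S5]{HM}. The quotient of $\cO(1/n)$ by the first $r$ summands of $\cO^n$ is fibrewise $\cO(1/m)$. Conversely, take $(i,s)$ and a point $\cO^m\to\cO(1/m)$ of $\cM_m$. The bundle $s^{-1}(\cO^m)$ is an extension of $\cO^m$ by $\cO^r$, and its splittings form a $\mathsf U$-torsor.

(2) The $j$-th power of the Frobenius of the isocrystal defining $\cO(1/j)$ is $\pi^{-1}$. So $\phi$ acts on sections of $\cO(1/n)$ by $\pi^{N/n}$, and on maps $\cO(1/n)\to\cO(1/m)$ by $z$. Thus $\phi(i,s)=(\pi^{N/n}i,zs)$. On $\cM_m$ the scalar $z$ acts in the same way through $D_m^\times$ and through $\GL_m(F)$. This gives the formula.

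(3) Let $Z_1$ be the sheaf of fibrewise nonzero sections of $\bigwedge^r\cO(1/n)$, a bundle of slope $r/n<1$. Yi proves that $Z_1/\cO_F^\times$ is a perfectoid space, and that the Pl\"ucker map $Z/D_m^\times\to Z_1/F^\times$, $s\mapsto\det\ker s$, is a Zariski closed immersion \cite[Theorems~C and~B]{Yi}.

Our fixed isomorphisms trivialize $\det\ker s$. They lift the Pl\"ucker map to a map $Z\to Z_1$ which is equivariant for $\Nrd$. Since $\Nrd$ identifies $D_m^\times/\cO_{D_m}^\times$ with $F^\times/\cO_F^\times$, the map $Z/\cO_{D_m}^\times\to Z_1/\cO_F^\times$ is a base change of the Pl\"ucker map. Its source is therefore perfectoid, and so is the finite \'etale cover $Z/H$.

The qcqs space $Z$ is covered by $r$ perfected balls of dimension $r-1$ over the fields $\kappa((x_i))$. The map $|Z|\to|Z/H|$ is a generalizing quotient by a compact group. This gives the last assertion.
\end{proof}

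A Banach representation $\Sigma$ of a parabolic $P'$ defines a sheaf $\cF_\Sigma$ on $\cM/P'$. The next lemma is proved as in \cite[Proposition~3.9]{Xi}.

\begin{lemma}\label{lem:shapiro}
For all three $\sB$ we have $\JL_\sB(\Ind_{P'}^G\Sigma)\simeq R\Gamma(\cM/P',\cF_\Sigma^\sB)$.
\end{lemma}

\begin{proof}
Let $f\colon\cM/P'\to X$ be the projection. Evaluation at $1$ gives a map $\cF^\sB_{\Ind\Sigma}\to Rf_*\cF_\Sigma^\sB$. Over an affinoid perfectoid $W$ which trivializes $\cM$, the map $f$ is the projection $W\times G/P'\to W$. Choose a continuous section of $G\to G/P'$. For $\sB\ne\Qp$, both sides then take the value $\sC(G/P',\Sigma)\hot_{\Qp}\sB(W)$ on $W$, by (X2). The case $\sB=\Qp$ follows from the resolution $\EE(1)$.
\end{proof}

\subsection{The bound}

\begin{theorem}\label{thm:parabolic}
Let $\Sigma$ be a Banach representation of $M$. Then $\JL_\sB(\Ind_P^G\Sigma)\in D^{[0,n+m-2]}$ for $\sB\in\{\Oh,\BB_J\}$. The same holds for $\sB=\Qp$ if $\zeta$ acts on $\Sigma$ by a scalar.
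\end{theorem}

\begin{proof}
\emph{Step 1: reduction to a local bound.}
By \cite[Proposition~2.1]{Xi}, the space $\PP^{m-1}_C$ is covered by $m$ affinoids which lift to polydiscs in the Lubin--Tate space of level $K_U=\GL_m(\cO_F)$. Over each intersection $U$ of these affinoids, choose such a lift. Its preimage $U'\subset\cM_m$ is a $K_U$-torsor over $U$, and it is affinoid perfectoid \cite[\S6.4]{SW}. Choose an open subgroup $H\subset\cO_{D_m}^\times$ which stabilizes the finitely many quasi-compact opens $U'$. Put
\[
 \mathcal Y=(Z\times\PP_C^{m-1})/(H\times z^\ZZ).
\]
This is a finite \'etale cover of $\cM/P$. By Lemma~\ref{lem:shapiro} and the trace map, it suffices to bound the cohomology of $\cF_\Sigma^\sB$ on $\mathcal Y$.

The element $z$ acts trivially on $|Z|$, so there is a continuous map $g\colon|\mathcal Y|\to|Z/H|$. Local systems have lattices locally in the analytic topology \cite[\S8.4]{KL}. Hence $Z/H$ has a basis of affinoid perfectoid opens $W$ over which $Z^\infty$ contains an open torsor $W'$ under $K_W=\GL_r(\cO_F)\times H$. This $W'$ is affinoid perfectoid. Being open, it is stable under $\phi$. The cover of $\PP^{m-1}_C$ induces a cover of $g^{-1}(W)$ by $m$ opens, whose intersections are
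\[
 \mathcal Y_{W,U}=(W'\times U')/(K_W\times K_U\times\phi_W^\ZZ),\qquad \phi_W=\phi\times1 .
\]
We shall prove that
\begin{equation}\label{eq:piece}
 R\Gamma(\mathcal Y_{W,U},\cF_\Sigma^\sB)\in D^{[0,m]}.
\end{equation}

Granting this, the \v Cech spectral sequence shows that $g^{-1}(W)$ has no cohomology above degree $2m-1$. So the higher direct images of $\cF_\Sigma^\sB$ on $|Z/H|$ vanish above that degree. A spectral space of dimension at most $r-1$ has cohomological dimension at most $r-1$ \cite{Sch}. The Leray spectral sequence now gives the bound $(2m-1)+(r-1)=n+m-2$.

\emph{Step 2: the case $\sB\ne\Qp$.}
The complex $V^\bullet=\sC^\bullet(K_U,\Sigma\hot\sB_E(U'))$ consists of Banach representations of $K_W$. It computes the cohomology of $\cF_\Sigma\hot\sB_E$ on $U$, so it is exact above degree $m-1$ by (X1). By Proposition~\ref{prop:geometry}(2), the generator $\phi_W$ acts on the coefficients as $\zeta^{-1}\phi_W$. Lemmas~\ref{lem:kunneth} and~\ref{lem:average}(2) give
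\[
 R\Gamma(\mathcal Y_{W,U},\cF_\Sigma\hot\sB_E)\simeq
 \operatorname{fib}\bigl(\zeta^{-1}\phi_W-1\colon\DD(V^\bullet)\to\DD(V^\bullet)\bigr),
\]
where $\DD$ is formed with the $K_W$-torsor $W'\to W$. As $\DD$ is exact, \eqref{eq:piece} follows.

\emph{Step 3: the case $\sB=\Qp$.}
Let $\beta$ be the scalar by which $\zeta^{-1}$ acts, and resolve $E$ by $\EE(1)$. Under Lemma~\ref{lem:kunneth}, the Frobenius of the period sheaf becomes $\phi_W\phi_U$, where $\phi_U$ acts on the factor $U'$. We obtain the Koszul complex of the commuting maps $\beta\phi_W-1$ and $\phi_W\phi_U-1$. Since
\begin{equation}\label{eq:twofrob}
 \phi_W\phi_U-1=(\beta^{-1}\phi_U-1)+\beta^{-1}\phi_U\,(\beta\phi_W-1),
\end{equation}
we may replace the second map by $\beta^{-1}\phi_U-1$. Therefore
\[
 R\Gamma(\mathcal Y_{W,U},\cF_\Sigma)\simeq
 \operatorname{fib}\bigl(\beta\phi_W-1\colon\DD(V_\beta^\bullet)\to\DD(V_\beta^\bullet)\bigr),
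 \qquad V_\beta^\bullet=\sC^\bullet\bigl(K_U,\Sigma\hot\EE(\beta)(U')\bigr).
\]
The complex $V_\beta^\bullet$ computes $R\Gamma(U,\cF_\Sigma\hot\EE(\beta))$. There are three cases.
\begin{itemize}
\item If $|\beta|>1$, then $V^\bullet_\beta$ is exact above degree $m$, by (X1) for $\BB_{J_0}$ and $\BB_{J_1}$. The map $\beta\phi_W-1$ is surjective on $\DD$ of the cocycles in each degree, by Lemma~\ref{lem:average}(3). It is thus surjective on cohomology, and \eqref{eq:piece} holds.
\item If $|\beta|=1$, then $V_\beta^\bullet$ computes $R\Gamma(U,\cF_\Sigma)$ by Lemma~\ref{lem:line}(1). It is exact above degree $m-1$ by (X1), and \eqref{eq:piece} holds.
\item If $|\beta|<1$, consider the universal cover $\widetilde U$ of a component of $U$. By Lemma~\ref{lem:line}(2), the complex $\Sigma\hot\EE(\beta)(\widetilde U)$ is quasi-isomorphic to a Banach representation of the fundamental group in degree $0$. So $V_\beta^\bullet$ is exact above degree $m-1$ by (X3), and again \eqref{eq:piece} holds.\qedhere
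\end{itemize}
\end{proof}

\section{Continuous principal series and the Borel quotient}\label{sec:PS}

We keep the conventions of Section~\ref{sec:parabolic}. The quotient $\cM/B$ is built from the spaces $T_j=Z_{j,j-1}$, for $2\le j\le n$, each of which is the spectrum of a field. We first compute the contribution of one $T_j$.

\subsection{One step of the recursion}

Fix $j$ and put $\Delta=D_{j-1}^\times$ and $H=\cO_{D_{j-1}}^\times$. Choose $\delta\in\Delta$ with $\delta^{j-1}=\pi$, and put $H_i=1+\delta^i\cO_{D_{j-1}}$ for $i\ge1$.

We have $T_j=\Spa L$ with $L=\kappa((t^{1/p^\infty}))$. Here $t$ is a coordinate on a one-dimensional formal $\cO_F$-module of height $j(j-1)$. The ring $\cO_{D_{j-1}}$ acts on this formal module by endomorphisms, and $\delta$ has height $j$. Hence
\begin{equation}\label{eq:formal}
 \delta^*t\in t^{q^j}\kappa[[t]]^\times,\qquad h^*t\equiv t\pmod{t^{q^{ji}}}\quad(h\in H_i).
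\end{equation}
The quotient $T_j/H$ is a perfectoid point by Proposition~\ref{prop:geometry}(3). So Lemma~\ref{lem:average} applies to $T_j\to T_j/H$, with some pseudo-uniformizer $u\in L^H$.

Write $\cR=\cR_j=\cR(T_j)$, and abbreviate $[t^r]$ to $t^r$. For a Fr\'echet space $V$, the space $V\hot\cR$ consists of the series
\[
 x=\sum_{r\in\ZZ[1/p]}x_rt^r,\qquad x_r\in V,
\]
such that $|x_r|p^{-sr}\to0$ outside finite sets of $r$, for every $s>0$ and every continuous seminorm. Its topology is defined by the seminorms $\max_r|x_r|p^{-sr}$.

\begin{proposition}\label{prop:step}
Let $V\ne0$ be a Fr\'echet representation of $\Delta$ with central character $\psi^{-1}$. Put $\Phi^i(V)=H^i(\Delta,V\hot\cR)$. Then $\Phi^i(V)=0$ for $i\ge2$. Moreover:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $|\psi(\pi)|>1$, then $\Phi^1(V)=0$ and $\Phi^0(V)\ne0$.
\item If $|\psi(\pi)|\le1$, then $\Phi^1(V)$ has a nonzero Hausdorff quotient. If also $\psi\ne1$, then $\Phi^0(V)=0$ and $\Phi^1(V)$ is Hausdorff.
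\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma=\delta^{-1}\otimes\delta^*$ be the action of $\delta^{-1}$ on $V\hot\cR$. By Proposition~\ref{prop:geometry}(2),
\[
 \sigma^{N/j}=\beta\phi,\qquad \beta=\psi(\pi)^{N/(j(j-1))}.
\]
By Lemma~\ref{lem:average}(2), the groups $\Phi^i(V)$ are the cohomology of $\sigma-1\colon\DD(V)\to\DD(V)$. If $|\beta|>1$, this map is surjective by Lemma~\ref{lem:average}(3), since it divides $\beta\phi-1$.

\emph{Step 1: if $|\beta|\le1$ and $\psi\ne1$, then $\sigma-1$ is a closed embedding.}
If $y=(\beta\phi-1)x$, then $y_r=\beta x_{r/Q}-x_r$. The decay of the coefficients gives
\[
 x_r=-\sum_{k\ge0}\beta^ky_{r/Q^k}\quad(r\ge-1,\ r\ne0),\qquad
 x_r=\sum_{k\ge1}\beta^{-k}y_{Q^kr}\quad(r<-1).
\]
These formulas bound each defining seminorm of $x-x_0$ by a constant times the same seminorm of $y$.

Now let $x$ run through a sequence in $\DD(V)$ with $(\sigma-1)x\to0$. Then $(d-1)x\to0$ for every $d\in\Delta$. In particular $y\to0$, so $x-x_0\to0$. Taking $d\in F^\times$ with $\psi(d)\ne1$, we get $(\psi(d)^{-1}-1)x_0\to0$. Hence $x\to0$, as required.

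\emph{Step 2: lifting from characteristic $p$.}
Only the nonvanishing assertions remain. Put $c=|\psi(\pi)|^{1/(j-1)}$. As $\Delta/F^\times$ is compact, the topology of $V$ is defined by $H$-invariant seminorms with $|\delta^{-1}v|=c|v|$. Fix one which takes the value $1$. Then
\[
 \bar V=\{|v|\le1\}/\{|v|<1\}
\]
is a nonzero smooth representation of $H$ over $\kappa$.

Let $\bar x\in(\bar V\otimes_\kappa L)^H$. Lift it to a finite sum of tensors $v\otimes[f]$ with $|v|\le1$, and apply $\av$. We get an element $x\in\DD(V)$ whose coefficients reduce to those of $\bar x$, because $\mu$ has mass $1$. All Riemann sums of the integral involve only elements of $t^{r_0}\mathrm W_{\cO_E}(\cO_L)$, for one exponent $r_0$. So for every $k\in\ZZ$,
\begin{equation}\label{eq:lift}
 \sigma^kx\text{ has exponents}\ge q^{jk}r_0\text{ and coefficients of seminorm}\le c^k.
\end{equation}
For any other continuous seminorm the coefficients are $O(c^k)$. If $c=1$, then $\Delta$ acts on $\bar V$, and $\sigma^kx$ reduces to $\sigma^k\bar x$.

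When $c\le1$ and $r<0$, define
\begin{equation}\label{eq:ell}
 \ell_r(x)=\sum_{k\in\ZZ}(\sigma^kx)_r=\sum_{k\in\ZZ}\beta^kx'_{r/Q^k},
 \qquad x'=(1+\sigma+\dots+\sigma^{N/j-1})x .
\end{equation}
The second expression shows that $\ell_r\colon V\hot\cR\to V$ is well defined and continuous. It kills the image of $\sigma-1$. For (2) it thus suffices to find $r<0$ with $\ell_r\ne0$ on $\DD(V)$.

\emph{Step 3: nonvanishing for $c\ne1$.}
Hilbert's Theorem 90, applied to a finite subrepresentation of $\bar V$, provides a nonzero $\bar x$. Let $r_1\ge r_0$ be its lowest exponent. Multiplying $x$ by an integral power of $[u]$ shifts $r_0$ and $r_1$ by the same amount.

If $c>1$, arrange that $r_0>0$ and $q^jr_0>r_1$. By \eqref{eq:lift}, the series $\sum_{k\in\ZZ}\sigma^kx$ converges to an element of $\Phi^0(V)$. Consider its coefficient of $t^{r_1}$. The terms with $k>0$ contribute nothing, those with $k<0$ have seminorm less than $1$, and the term $k=0$ has seminorm $1$. So the element is nonzero.

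If $c<1$, arrange that $r_1<r_0/q^j<0$. In $\ell_{r_1}(x)$ the terms with $k<0$ vanish, and those with $k>0$ have seminorm less than $1$. So $\ell_{r_1}(x)\ne0$.

\emph{Step 4: nonvanishing for $c=1$.}
Choose a nonzero finite $\Delta$-subrepresentation $V_0\subset\bar V$. Consider the spaces of invariant polar parts
\[
 \mathsf A=(V_0\otimes_\kappa L/\cO_L)^H,\qquad
 \mathsf A_l=\bigl(V_0\otimes_\kappa t^{-l}\kappa[[t]]/\kappa[[t]]\bigr)^H,\qquad
 \mathsf A_\infty=\bigcup_{l\ge0}\mathsf A_l .
\]
We claim that $\mathsf A/(\sigma-1)\mathsf A$ is infinite. The space $\mathsf A_\infty$ is stable under $\sigma$, and $\mathsf A=\bigcup_k\sigma^{-k}\mathsf A_\infty$. So the cokernel can be computed on $\mathsf A_\infty$. By \eqref{eq:formal}, the map $\sigma-1$ multiplies pole orders by exactly $q^j$. The cokernel therefore has dimension at least $\dim\mathsf A_{q^jl}-\dim\mathsf A_l$ for every $l$. If it were finite, $\dim\mathsf A_{q^{ji}}$ would be $O(i)$. We show instead that
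\begin{equation}\label{eq:growth}
 \dim\mathsf A_{q^{ji}}\ge q^i\qquad(i\ge1).
\end{equation}

Write $H=H_1\rtimes\Gamma$, with $\Gamma$ cyclic of order $q^{j-1}-1$. Since this order is prime to $p$, we may choose the coordinate $t$ so that $\Gamma$ acts on it by a character. This character is faithful. Choose also a $\Gamma$-eigenvector $v\ne0$ in $V_0^{H_1}$.

By \eqref{eq:formal}, the group $H_i$ acts trivially on $\kappa((t))^\times/(1+t^{q^{ji}-1}\kappa[[t]])$. In this quotient, the element $\nu=\prod_{h\in H_1/H_i}h^*t$ is fixed by $H_1$. The group $\Gamma$ acts on it by a $p$-power of a faithful character, which is again faithful. The order of $\nu$ at $t=0$ is $q^{(j-1)(i-1)}$. So the polar part of $v\otimes\nu^{-l}$ lies in $\mathsf A_{q^{ji}}$ whenever $0<l<q^{i+j-1}$ and $l$ lies in a suitable class modulo $q^{j-1}-1$. There are at least $q^i$ such $l$, and the pole orders are distinct. This proves \eqref{eq:growth} and the claim.

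Next, $H^1(H,V_0\otimes\mathfrak m_L)=0$. Indeed, a continuous cocycle takes values in $V_0\otimes t^\varepsilon\cO_L$ for some $\varepsilon>0$. We can then contract it with the reduction of the measure attached to $u^{1/p^k}$, for $k$ large. Thus $H^1(H,V_0\otimes\cO_L)$ embeds in $H^1(H,V_0)$, which is finite because $H$ is topologically finitely generated. It follows that the image of $(V_0\otimes L)^H$ has finite index in $\mathsf A$. By the claim, some $\bar x\in(V_0\otimes L)^H$ has polar part outside $(\sigma-1)\mathsf A$. Let $x$ be its lift from Step~2.

Suppose that $\ell_r(x)=0$ for all $r<0$. The operator $\beta\phi$ permutes the summands of $V_0\otimes L/\cO_L=\bigoplus_{r<0}V_0t^r$ freely. So the reduction of \eqref{eq:ell} says that $\bar x'=(\beta\phi-1)y$ for some $y$ in this space. On this space $\beta\phi-1$ is injective and commutes with $\Delta$. Hence $y\in\mathsf A$. Applying $\sigma-1$ and cancelling $\beta\phi-1$ gives $\bar x=(\sigma-1)y$ in $\mathsf A$, a contradiction.
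\end{proof}

\subsection{The amplitude of a principal series}

For $1\le j\le n$ put $\omega_j=\eta_{n+1-j}\cdots\eta_n$. For $j\ge2$ we then have $\psi_{n+1-j}=\omega_j^{j-1}\omega_{j-1}^{-j}$. Set
\begin{equation}\label{eq:beta}
 \beta_j=\psi_{n+1-j}(\pi)^{N/(j(j-1))},\qquad
 \beta_\eta=\prod_{j=2}^n\beta_j=\omega_n(\pi)^{N/n}\,\eta_n(\pi)^{-N}.
\end{equation}
Thus $\epsilon=1$ exactly when $|\beta_\eta|>1$.

Define complexes $\cK_j$ of Fr\'echet representations of $D_j^\times$ by $\cK_1=\eta_n$ and
\[
 \cK_j=\sC^\bullet\bigl(D_{j-1}^\times,(\cK_{j-1}\otimes\chi_j^{-1})\hot\cR_j\bigr)\otimes\chi_j,
 \qquad \chi_j=\eta_{n+1-j}\circ\Nrd .
\]
Here $\chi_j$ is read on $D_{j-1}^\times$ inside the brackets and on $D_j^\times$ outside.

\begin{proposition}\label{prop:formula}
For $\sB\ne\Qp$ we have
\[
 \JL_{\sB_E}(I(\eta))\simeq\cK_n\hot\sB_E(C),\qquad
 \JL(I(\eta))\simeq\cK_n\hot\EE(\beta_\eta)(C).
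\]
\end{proposition}

\begin{proof}
Iterating Proposition~\ref{prop:geometry}(1) with $r=1$ gives
\[
 \cM/B\simeq(T_n\times\dots\times T_2\times\Spd C)/\mathbf D,\qquad
 \mathbf D=D_1^\times\times\dots\times D_{n-1}^\times .
\]
An element $(d_j)$ acts by $s_j\mapsto d_{j-1}s_jd_j^{-1}$, where we put $d_0=d_n=1$. The graded pieces of the flag in $\cO^n$ are $\ker s_n,\dots,\ker s_2$ and the modification of $\cO(1)$ at the untilt. The determinants trivialize the kernels, and we fix a trivialization of the last piece over $C$. The element $(d_j)$ multiplies the trivialization of the $(n+1-j)$-th piece by $\Nrd d_{j-1}/\Nrd d_j$. Hence $\cF_\eta$ is the sheaf attached to the character
\[
 \theta=\prod_{j=1}^n\eta_{n+1-j}(\Nrd d_j/\Nrd d_{j-1})
\]
of $\mathbf D$. By Lemmas~\ref{lem:shapiro} and~\ref{lem:kunneth},
\[
 \JL_{\sB_E}(I(\eta))\simeq\sC^\bullet(\mathbf D,\theta\otimes\cR_2\hot\cdots\hot\cR_n)\hot\sB_E(C).
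\]
Taking cochains one group at a time gives the first formula.

For the second, resolve $E$ by $\EE(1)$. The Frobenius becomes $\phi_2\cdots\phi_n\phi_C$, with one term for each tensor factor. Let $z_j\in\mathbf D$ have entry $\pi^{N/(j(j-1))}$ in $D_1^\times,\dots,D_{j-1}^\times$ and $1$ elsewhere. It acts on $T_j$ as $\phi$ and trivially on the other factors, and $\theta(z_j)=\beta_j^{-1}$. So $z_j^{-1}$ acts on the coefficients as $\beta_j\phi_j$.

A central element acts on cochains by a map which is continuously homotopic to the identity. Hence the Frobenius is homotopic to $\beta_\eta^{-1}\phi_C$, and the second formula follows.
\end{proof}

\begin{theorem}\label{thm:PS}
The complexes $\JL_{\Oh}(I(\eta))$ and $\JL_{\BB_J}(I(\eta))$ lie in $D^{[b-e,b]}$ and are nonzero in degree $b$. The complex $\JL(I(\eta))$ lies in $D^{[b-e+\epsilon,b+\epsilon]}$ and is nonzero in degree $b+\epsilon$. Moreover $1\le b+\epsilon\le n-1$.
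\end{theorem}

\begin{proof}
Define $b_j$ and $e_j$ like $b$ and $e$, counting only the indices $i\ge n+1-j$. We prove the following by induction on $j$.
\begin{quote}
$(*)$ The complex $\cK_j$ is linked by continuous equivariant quasi-isomorphisms to a complex $V_j^\bullet$ of Fr\'echet representations with central character $\omega_j$, placed in degrees $[b_j-e_j,b_j]$. Its cohomology in degree $b_j$ has a nonzero Hausdorff quotient.
\end{quote}
This is clear for $j=1$. Let $j\ge2$ and $\psi=\psi_{n+1-j}$. The terms of $V^\bullet=V_{j-1}^\bullet\otimes\chi_j^{-1}$ have central character $\psi^{-1}$.

We first need a model for $\sC^\bullet(\Delta,V\hot\cR)$ on which the centre of $D_j^\times$ acts by a character. The diagonal $F^\times$ acts trivially on $T_j$, so $\cR$ is a representation of $\mathbf G=(\Delta\times D_j^\times)/F^\times$. Consider its homogeneous resolution $\sC(\mathbf G^{\bullet+1},\cR)$. Since $\mathbf G$ is a trivial $\Delta$-bundle over $D_j^\times/F^\times$, the terms of $V\hot\sC(\mathbf G^{\bullet+1},\cR)$ are coinduced for $\Delta$. So
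\[
 \bigl(V\hot\sC(\mathbf G^{\bullet+1},\cR)\bigr)^\Delta
\]
is functorially and $D_j^\times$-equivariantly quasi-isomorphic to $\sC^\bullet(\Delta,V\hot\cR)$. If $V$ has central character $\psi^{-1}$, then so do the terms of this complex.

By Proposition~\ref{prop:step}, truncation replaces it functorially by a Fr\'echet complex $\Phi(V)$ of the following shape:
\begin{itemize}
\item a single term in degree $0$, if $|\psi(\pi)|>1$;
\item a single term in degree $1$, if $|\psi(\pi)|\le1$ and $\psi\ne1$;
\item two terms in degrees $0$ and $1$, if $\psi=1$.
\end{itemize}
Let $V_j^\bullet$ be the total complex of $\Phi(V^\bullet)\otimes\chi_j$. It sits in the required degrees and has central character $\psi^{-1}\eta_{n+1-j}^j=\omega_j$.

Let $V'\ne0$ be the maximal Hausdorff quotient of the top cohomology of $V^\bullet$. The map $V^\bullet\to V'[-b_{j-1}]$ is termwise surjective, and its kernel sits in degrees at most $b_{j-1}$. By the long exact sequence, $H^{b_j}(V_j^\bullet)$ surjects continuously onto $\Phi^{b_j-b_{j-1}}(V')$. The latter has a nonzero Hausdorff quotient by Proposition~\ref{prop:step}. This proves $(*)$.

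Now apply Proposition~\ref{prop:formula} and Lemma~\ref{lem:line}(3). Each complex in question is $V_n^\bullet$ tensored with a nonzero Banach space, shifted by $\epsilon$ in the case of $\JL$. This gives the ranges. It also gives the nonvanishing, because $E$ is a direct summand of every nonzero Banach space.

Finally, by \eqref{eq:beta}, $b=0$ forces $\epsilon=1$, and $b=n-1$ forces $\epsilon=0$.
\end{proof}

\begin{corollary}
For every smooth character $\bar\eta$ of $B$ over a finite field of characteristic $p$, the group $H^{n-1}_{\mathrm{\acute et}}(X,\cF_{\Ind_B^G\bar\eta})$ is nonzero.
\end{corollary}

\begin{proof}
The Teichm\"uller lift $\eta$ is unitary, so $b=n-1$ and $\epsilon=0$. The unit ball of $I(\eta)$ therefore has nonzero cohomology in degree $n-1$. This group is derived $\varpi$-complete, so it is nonzero modulo $\varpi$. Its reduction embeds in the group of the statement, after extension of scalars.
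\end{proof}

For $n=2$, this excludes the vanishing alternative in \cite[Theorem~1.7]{HM}, as Hansen and Mann conjectured.

\subsection{Sharpness of the parabolic bound}

\begin{proposition}\label{prop:sharp}
Let $\Sigma$ be the space of continuous functions on the full flag variety of $\GL_{n-m}(F)$, with trivial action of $\GL_m(F)$. Then $\JL_\sB^{n+m-2}(\Ind_P^G\Sigma)\ne0$ for all three $\sB$.
\end{proposition}

\begin{proof}
We have $\Ind_P^G\Sigma=\Ind_{P'}^G1$, where $P'$ has type $(1,\dots,1,m)$. By Proposition~\ref{prop:geometry}(1), the space $\cM/P'$ is a $\PP^{m-1}$-bundle over
\[
 \mathcal Z=(T_n\times\dots\times T_{m+1}\times\Spd C)/(D_m^\times\times\dots\times D_{n-1}^\times).
\]
It carries a relative $\cO(1)$, since that line bundle on $\PP^{m-1}_C$ is $D_m^\times$-equivariant.

Run the proofs of Proposition~\ref{prop:formula} and Theorem~\ref{thm:PS} starting from the trivial representation of $D_m^\times$, with all characters trivial. They give $H^{n-m}(\mathcal Z,\sB)\ne0$. The projective bundle formula holds for torsion coefficients, and almost holds for $\Oh^+/p$ by primitive comparison \cite[Theorem~5.1]{Sc13}. By d\'evissage and completion it holds for each $\sB$. So $H^{n-m}(\mathcal Z,\sB)$ is a direct summand of $H^{n-m+2(m-1)}(\cM/P',\sB)$, and Lemma~\ref{lem:shapiro} concludes the proof.
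\end{proof}

\begin{example}\label{ex:centre}
Let $n=2$ and $z=\pi^{N/2}$. Let $z^{-1}$ act on the Tate algebra $E\langle\xi^{\pm1}\rangle$ as multiplication by $\xi$. Let $\Sigma$ be the continuous induction of this representation from $z^\ZZ$ to $F^\times$, with $B$ acting through its second diagonal entry. We show that $\JL^2(\Ind_B^G\Sigma)\ne0$.

Here $\cM/B=(T_2\times\Spd C)/F^\times$. By Lemma~\ref{lem:kunneth}, Shapiro's lemma and \eqref{eq:twofrob}, the complex $\JL(\Ind_B^G\Sigma)$ is the Koszul complex of $\xi\phi_2-1$ and $\xi^{-1}\phi_C-1$. As in \eqref{eq:ell}, the formula $x\mapsto\sum_k\xi^kx_{-1/Q^k}$ defines a continuous surjection $E\langle\xi^{\pm1}\rangle\hot\cR_2\to E\langle\xi^{\pm1}\rangle$. It commutes with $\xi$ and kills the image of $\xi\phi_2-1$. So $\JL^2$ surjects onto the cokernel of
\[
 \phi-\xi\colon\BB_{J_0,E}(C)\langle\xi^{\pm1}\rangle\longrightarrow\BB_{J_1,E}(C)\langle\xi^{\pm1}\rangle .
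\]

Suppose that $(\phi-\xi)\sum_ky_k\xi^k=1$, where $y_k\to0$ as $|k|\to\infty$. Then $\phi y_k=y_{k-1}$ for $k\ne0$, and $\phi y_0=y_{-1}+1$. The functions $\phi^ky_k$ with $k\ge0$ glue to a function $y$ on the range $s\in(0,Q^2]$. It satisfies $|y|_{Q^{-k}}=|y_k|_1\to0$. A finite convex function on $(0,Q^2]$ is bounded below near $0$, so $y=0$. But then $y_k=-1$ for all $k<0$, a contradiction. Hence the cokernel is nonzero.
\end{example}

\begin{thebibliography}{LNRZ}
\addcontentsline{toc}{section}{References}
\bibitem[Bo]{Bo} G.~Bosco, \emph{On the $p$-adic pro-\'etale cohomology of Drinfeld symmetric spaces}, arXiv:2110.10683.
\bibitem[CKZ]{CKZ} A.~Carter, K.~S.~Kedlaya and G.~Z\'abr\'adi, \emph{Drinfeld's lemma for perfectoid spaces and overconvergence of multivariate $(\varphi,\Gamma)$-modules}, arXiv:1808.03964.
\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{\'Etale fundamental groups of non-Archimedean analytic spaces}, Compositio Math. 97 (1995).
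\bibitem[DRC]{DRC} G.~Dospinescu and J.~E.~Rodr\'iguez Camargo, \emph{A Jacquet--Langlands functor for $p$-adic locally analytic representations}, arXiv:2411.17082.
\bibitem[FM]{FM} J.~Fresnel and M.~Matignon, \emph{Sur les espaces analytiques quasi-compacts de dimension $1$ sur un corps valu\'e complet ultram\'etrique}, Ann. Mat. Pura Appl. 145 (1986).
\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[HM]{HM} D.~Hansen and L.~Mann, \emph{$p$-adic sheaves on classifying stacks, and the $p$-adic Jacquet--Langlands correspondence}, arXiv:2207.04073.
\bibitem[JLH]{JLH} C.~Johansson and J.~Ludwig, \emph{A quotient of the Lubin--Tate tower II}, with an appendix by D.~Hansen, Math. Ann. 380 (2021).
\bibitem[KL]{KL} K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).
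\bibitem[LNRZ]{LNRZ} S.~Li, W.~Nizio\l, E.~Reinecke and B.~Zavyalov, \emph{Poincar\'e duality for pro-\'etale $\mathbf Q_p$-local systems}, arXiv:2609.12110.
\bibitem[Lu]{Lu} J.~Ludwig, \emph{A quotient of the Lubin--Tate tower}, Forum Math. Sigma 5 (2017).
\bibitem[Sch]{Sch} C.~Scheiderer, \emph{Quasi-augmented simplicial spaces, with an application to cohomological dimension}, J. Pure Appl. Algebra 81 (1992).
\bibitem[Sc13]{Sc13} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).
\bibitem[Sc18]{Sc18} P.~Scholze, \emph{On the $p$-adic cohomology of the Lubin--Tate tower}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
\bibitem[SW]{SW} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013).
\bibitem[Xi]{Xi} Y.~Xiao, \emph{On the cohomological amplitude of the locally analytic Jacquet--Langlands functor}, arXiv:2611.12608.
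\bibitem[Yi]{Yi} Z.~Yi, \emph{Grassmannians of absolute Banach--Colmez spaces}, arXiv:2610.42110.
\end{thebibliography}
\end{document}
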